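\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\Lap}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mpl}{\mathfrak M^+}
\newcommand{\Cc}{C_c^\infty(M)}

\title[Optimal Sobolev inequalities of every order]{Optimal Sobolev inequalities of every order on manifolds with a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the rearrangement-invariant function norms for which $\|u\|_{Y}\le C\|(-\Delta)^a u\|_{X}$ or $\|u\|_{Y}\le C\|\nabla(-\Delta)^a u\|_{X}$, for every real $a>0$, and we determine the optimal $Y$ for each $X$. The underlying space is any complete $n$-dimensional manifold with Ricci curvature bounded below, noncollapsed unit balls, and a spectral gap. The answer depends on the manifold only through $n$, and under the curvature bound the other two hypotheses are necessary. This extends a theorem of Mihula, which covers the hyperbolic space and integer orders less than $n$. The norms remain optimal on compactly supported functions, and we compute them in limiting cases.
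\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete Riemannian manifold of dimension $n\ge2$ and infinite volume, and let $\Lap=-\Delta$ be its nonnegative Laplace--Beltrami operator. This paper is about the Sobolev inequality
\begin{equation}\label{Sob}
\|u\|_{Y(M)}\le C\|\nabla^\eps\Lap^a u\|_{X(M)}.
\end{equation}
Here $X$ and $Y$ are rearrangement-invariant function spaces, $a\ge0$ is real, $\eps\in\{0,1\}$, and $\nabla^0$ is the identity. The order of the inequality is $m=2a+\eps$, and we always assume that $m>0$.

Mihula \cite{Mi} settled the case in which $M$ is the hyperbolic space $\Hn$, $a$ is an integer, and $m<n$. He proved that \eqref{Sob} is equivalent to a one-dimensional inequality for iterated Hardy operators, and he described the smallest admissible $Y$ for every $X$. We remove all three restrictions.

Our results are stated in Section~\ref{sec:main}. For every order, \eqref{Sob} is equivalent to the boundedness of one explicit integral operator on $(0,\infty)$, which depends only on $n$, $a$ and $\eps$ (Theorem~\ref{thm:red}). All we need from $M$ is an isoperimetric inequality and a growth condition on the balls about one point. Among manifolds with Ricci curvature bounded below, this reduction holds exactly for those with a spectral gap and noncollapsed unit balls (Theorem~\ref{thm:geo}). Thus the inequalities \eqref{Sob} valid on a symmetric space of noncompact type, or on the universal cover of a closed manifold with nonamenable fundamental group, are precisely those valid on $\Hn$. On such manifolds no better inequality holds even for $u\in\Cc$. For $m\ge2$ this adds to \cite{Mi} in its own setting, since the test functions used there are not compactly supported. The optimal space $Y$ is described in Theorems~\ref{thm:simple} and~\ref{thm:opt}.

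Here are three limiting cases, taken from Theorem~\ref{thm:ex}. They hold on all the manifolds just mentioned, and each left-hand side is optimal among rearrangement-invariant function norms. First, let $m=n$ and $X=L^1$. If $n$ is odd, then
\[
\|u\|_{L^\infty}+\sup_{t\ge1}\frac{t\,u^{**}(t)}{(1+\log t)^{(n-1)/2}}\le C\|\nabla\Delta^{(n-1)/2}u\|_{L^1},
\]
whereas for even $n$ the best inequality is
\[
\sup_{0<t<1}\frac{u^{**}(t)}{1-\log t}+\sup_{t\ge1}\frac{t\,u^{**}(t)}{(1+\log t)^{n/2}}\le C\|\Delta^{n/2}u\|_{L^1}.
\]
Second, for every real $m\in(0,n)$,
\[
\sup_{0<t<1}t^{1-m/n}u^{**}(t)+\sup_{t\ge1}\frac{t\,u^{**}(t)}{(1+\log t)^{m/2}}\le C\|\Lap^{m/2}u\|_{L^1}.
\]
Third, for $\beta>a+\eps$,
\[
\sup_{t>0}\,(1+\log_+t)^{\beta-a-\eps}u^{**}(t)\le C\sup_{t>0}\,(1+\log_+t)^{\beta}\,|\nabla^\eps\Lap^au|^{**}(t).
\]
In particular, $\Lap^{1/2}$ has a larger optimal target than $\nabla$ when $X=L^1$, but a smaller one in the third example.

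Reduction principles, and the construction of optimal targets by duality, go back to \cite{EKP,KP}. They were connected with isoperimetric inequalities for arbitrary integer orders in \cite{CPS}. For the whole Euclidean space, see \cite{ACPS,EMMP}. Sharp constants in $\Hn$ are the subject of \cite{NN,Ng}. On symmetric spaces, potentials of fractional order have been studied through kernel estimates, which give $L^p$--$L^q$ bounds \cite{An,CGM} and Adams inequalities \cite{Bh}. Farkas and Kaj\'ant\'o \cite{FK} derive inequalities of integer order in Lebesgue spaces from an isoperimetric inequality by iterating Talenti's comparison principle. It is also known that Sobolev embeddings force lower bounds on the volume of balls (see \cite{He,Ma}). In view of these works, the sufficiency of a one-dimensional condition for integer $a$ is to be expected. Our main contribution is a condition that is both necessary and sufficient, for all real orders and without any symmetry. We do not address optimal constants.

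The proof of necessity in \cite{Mi} solves the Poisson equation explicitly for radial data, which is not possible here. Instead, we estimate $\int_F\Lap^{-a}\chi_E$ from above for arbitrary sets and from below for concentric balls. The estimates match because heat that starts in a ball of volume $s\ge1$ needs time of order $\log(t/s)$ to leave the concentric ball of a much larger volume $t$, while the spectral gap drives it out of every set of volume $t$ in comparable time. The tools are classical. Testing on characteristic functions comes from Stein and Weiss \cite{SW}, and the semigroup approach to potentials from Varopoulos \cite{Va}. Obtaining lower bounds by controlling the heat outside a ball is an idea used in \cite{CG}. The passage to compact supports relies on the wave equation method of \cite{CGT}.

Section~\ref{sec:prel} fixes the notation and lists the known results that we use. Section~\ref{sec:aux} contains the estimates for potentials and for one-dimensional operators, from which the main theorems are deduced in Section~\ref{sec:proofs}.

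\section{Preliminaries}\label{sec:prel}

\subsection{The manifold}
Throughout, $M$ is a smooth, connected, complete Riemannian manifold without boundary, of dimension $n\ge2$. Its distance is $d$, its measure is $\mu$, and $\mu(M)=\infty$. We fix $o\in M$ and put $V(r)=\mu(B(o,r))$. We consider the conditions
\begin{gather}
\|u\|_{L^1}+\|u\|_{L^{n/(n-1)}}\le C\|\nabla u\|_{L^1}\quad\text{for all }u\in\Cc,\tag{I}\label{I}\\
V(r+1)\le CV(r)\quad\text{for all }r\ge1.\tag{G}\label{G}
\end{gather}
The first is the functional form of an isoperimetric inequality with profile $\max\{t,t^{1-1/n}\}$. It extends to $W^{1,1}(M)$ by density. Both conditions hold in $\Hn$.

The function $V$ is an increasing homeomorphism of $[0,\infty)$. Its inverse $\varrho$ satisfies $\varrho(t)\approx t^{1/n}$ on $(0,1]$. Set
\[
\sigma(x)=V(d(o,x)),\qquad B_t=\{\sigma<t\},\qquad w(t)=\min\{t,1\}^{1/n}.
\]
Then $B_t$ is the ball about $o$ of volume $t$, and $\sigma$ is measure preserving. Under \eqref{G} there is $D\ge2$ such that $V(r+\min\{r,1\})\le DV(r)$ for all $r>0$. Hence, for some $c_0>0$,
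\begin{equation}\label{gap}
\varrho(Dt)-\varrho(t)\ge c_0w(t)\quad\text{for all }t>0.
\end{equation}

\subsection{The heat semigroup}
We regard $\Lap$ as a self-adjoint operator on $L^2(M)$, denote the bottom of its spectrum by $\lambda_0$, and write $\langle f,g\rangle=\int_Mfg\,d\mu$. The operators $e^{-\tau\Lap}$ are contractions on every $L^p(M)$ and have a smooth, positive, symmetric kernel $p_\tau$. For $a>0$ and measurable $v\ge0$, we put
\[
\Lap^{-a}v=\frac1{\Gamma(a)}\int_0^\infty\tau^{a-1}e^{-\tau\Lap}v\,d\tau,
\]
the value $\infty$ being allowed. If $\lambda_0>0$, this agrees on $L^2$ with the spectral definition. The operator $\Lap^0$ is the identity. We use the following known facts.

\begin{enumerate}[label=(H\arabic*)]
\item For sets $E,F$ of finite measure, the Davies--Gaffney inequality reads
\[
\langle e^{-\tau\Lap}\chi_E,\chi_F\rangle\le\sqrt{\mu(E)\mu(F)}\,e^{-d(E,F)^2/(4\tau)}.
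\]
If $V(r)\le Ce^{Cr}$, in particular under \eqref{G}, then $e^{-\tau\Lap}1=1$. See \cite[Chapters~11 and~12]{Gr}.

\item For compact $K\subset M$ and $A>0$ there is $c>0$ such that $p_\tau(x,y)\ge c\tau^{-n/2}$ whenever $x,y\in K$, $\tau\le2$ and $d(x,y)\le A\sqrt\tau$. This follows from the locally uniform small-time expansion near the diagonal \cite[Section~5.1]{Hs} and the positivity of $p_\tau$.

\item The Nash inequality $\|u\|_{L^2}^{1+2/n}\le C\|u\|_{L^1}^{2/n}\|\nabla u\|_{L^2}$ on $\Cc$ implies $p_\tau(x,y)\le C'\tau^{-n/2}e^{-d(x,y)^2/(5\tau)}$ for all $\tau,x,y$. See \cite[Section~2.4]{Da} and \cite{Gr2}.

\item The space $\Cc$ is a core for every positive integer power of $\Lap$. If $v\in\Cc$, then $\cos(\xi\sqrt\Lap)v$ is smooth and supported within distance $|\xi|$ of the support of $v$. See \cite{Ch,CGT}.

\item Suppose that the Ricci curvature is bounded below. Then \eqref{G} holds by the Bishop--Gromov theorem. The Li--Yau estimates for $p_\tau$ and its gradient (\cite{LY}; see also \cite{ACDH,SC}) give
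\begin{gather*}
\|\nabla e^{-\tau\Lap}f\|_{L^p}\le C\tau^{-1/2}\|f\|_{L^p}\quad\text{for }0<\tau\le1,\ p\in\{1,\infty\},\\
p_1(y,z)\ge c/\mu(B(x,1))\quad\text{for }x\in M,\ y,z\in B(x,1).
\end{gather*}
\end{enumerate}

Assume \eqref{I}. Applied to $u^2$, it gives
\[
\|u\|_{L^2}^2+\|u\|_{L^{2n/(n-1)}}^2\le2C\|u\|_{L^2}\|\nabla u\|_{L^2}.
\]
So $\lambda_0>0$. The Nash inequality also follows, since $\|u\|_{L^2}^{n+1}\le\|u\|_{L^1}\|u\|_{L^{2n/(n-1)}}^n$. Factoring $e^{-\tau\Lap}$ through $L^1\to L^2\to L^2\to L^\infty$, with times $\tau/4$, $\tau/2$ and $\tau/4$, we get from (H3)
\begin{equation}\label{ultra}
\|e^{-\tau\Lap}\|_{L^1\to L^\infty}\le C\tau^{-n/2}e^{-\lambda_0\tau/2}\quad\text{for all }\tau>0.
\end{equation}

\subsection{Rearrangement-invariant function spaces}
We follow \cite{BS}, where all the facts in this subsection can be found. Let $\Mpl$ be the set of measurable functions $(0,\infty)\to[0,\infty]$. The nonincreasing rearrangement of $|f|$ is $f^*$, and $f^{**}(t)=t^{-1}\int_0^tf^*$.

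A \emph{rearrangement-invariant function norm} is a functional $\|\cdot\|_X\colon\Mpl\to[0,\infty]$ that satisfies the axioms of a norm and has the following properties: $f_k\uparrow f$ implies $\|f_k\|_X\uparrow\|f\|_X$; $\|f\|_X=\|f^*\|_X$; $\|\chi_{(0,1)}\|_X<\infty$; and $\int_0^1f^*\le C\|f\|_X$. For a function or vector field $u$ on $M$ we put $\|u\|_{X(M)}=\||u|^*\|_X$, and we usually omit $M$. We always have $L^1\cap L^\infty\hookrightarrow X\hookrightarrow L^1+L^\infty$.

The \emph{associate norm} $\|g\|_{X'}=\sup_{\|f\|_X\le1}\int fg$ is again such a norm. On both $M$ and $(0,\infty)$,
\begin{equation}\label{dual}
\|f\|_X=\sup_{\|g\|_{X'}\le1}\int|fg|=\sup_{\|g\|_{X'}\le1}\int_0^\infty f^*g^*.
\end{equation}
We use the Hardy--Littlewood inequality $\int|fg|\le\int f^*g^*$. We also use Hardy's lemma: if $f_1,f_2\in\Mpl$ and $\int_0^tf_1\le\int_0^tf_2$ for all $t$, then $\int f_1g^*\le\int f_2g^*$. It shows that $f^{**}\le g^{**}$ implies $\|f\|_X\le\|g\|_X$. Consequently, a linear map that contracts both the $L^1$ and the $L^\infty$ norm contracts the norm of $X$. Finally, $\|f(\cdot/\theta)\|_X\le\max\{1,\theta\}\|f\|_X$ for $\theta>0$.

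\subsection{Hardy operators}
For $\alpha\ge0$, let $\phi_\alpha(t)=1/t$ when $t\ge1$. When $0<t<1$, let
\[
\phi_\alpha(t)=\begin{cases}t^{\alpha/n-1}&\text{if }\alpha<n,\\ 1-\log t&\text{if }\alpha=n,\\ 1&\text{if }\alpha>n.\end{cases}
\]
These functions are continuous and nonincreasing, and $\phi_1(t)=w(t)/t$. For $f\in\Mpl$, put
\[
Pf(t)=\frac1t\int_0^tf(s)\,ds,\qquad Qf(t)=\int_t^\infty f(s)\,\frac{ds}s,\qquad Hf(t)=\int_t^\infty f(s)\phi_1(s)\,ds.
\]
The operator $P$ is bounded on $X$ if and only if its adjoint $Q$ is bounded on $X'$.

\subsection{Sobolev spaces on the manifold}
Put $V_0^0X=X(M)$. Let $V_0^1X$ consist of the functions $v\in W^{1,1}_{\rm loc}(M)$ such that $|\nabla v|\in X(M)$ and $\mu(\{|v|>\lambda\})<\infty$ for all $\lambda>0$.

Let $m=2a+\eps$, where $a$ is a positive integer. Then $V_0^mX$ consists of the functions $u$ such that the distributions $\Lap^ju$, $0\le j\le a$, are locally integrable, $\Lap^ju$ tends to zero at infinity for $j<a$, and $\Lap^au\in V_0^\eps X$. On $\Hn$ these classes contain the ones used in \cite{Mi}.

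\subsection*{Notation}
The constants implicit in $\lesssim$, $\gtrsim$ and $\approx$ may depend on $M$, on the function norms, and on fixed exponents. They never depend on the functions, sets or variables involved.

\section{Main Results}\label{sec:main}

Fix $a\ge0$ and $\eps\in\{0,1\}$ with $m=2a+\eps>0$. Write
\[
\phi=\phi_{2a}\qquad\text{and}\qquad\ell(s,t)=1+|\log_+t-\log_+s|.
\]
For $f\in\Mpl$ we define
\[
Tf(t)=\int_t^\infty f(s)w(s)^\eps\phi(s)\ell(s,t)^{a+\eps-1}\,ds+\phi(t)\int_0^tf(s)w(s)^\eps\ell(s,t)^{a-1}\,ds.
\]
The formal adjoint of $T$ is
\[
T'g(s)=w(s)^\eps\phi(s)\int_0^sg(t)\ell(s,t)^{a+\eps-1}\,dt+w(s)^\eps\int_s^\infty g(t)\phi(t)\ell(s,t)^{a-1}\,dt.
\]
When $a=0$, the second term is omitted in both formulas, so that $T=H$.

We begin with the reduction principle. Its first statement is \eqref{Sob} for the potential $u=\Lap^{-a}v$.

\begin{theorem}\label{thm:red}
Let $M$ satisfy \eqref{I} and \eqref{G}, and let $\|\cdot\|_X$ and $\|\cdot\|_Y$ be rearrangement-invariant function norms. The following two statements are equivalent.
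\begin{enumerate}
\item $\|\Lap^{-a}v\|_Y\lesssim\|\nabla^\eps v\|_X$ for all nonnegative $v\in V_0^\eps X$.
\item $\|Tf\|_Y\lesssim\|f\|_X$ for all $f\in\Mpl$.
\end{enumerate}
When $a$ is an integer, they are also equivalent to the next one.
\begin{enumerate}[start=3]
\item Inequality \eqref{Sob} holds for all $u\in V_0^mX$.
\end{enumerate}
For every $a$ they imply the last one, and they are equivalent to it if the Ricci curvature is bounded below.
\begin{enumerate}[start=4]
\item Inequality \eqref{Sob} holds for all $u\in\Cc$.
\end{enumerate}
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item For $M=\Hn$, integer $a$ and $m<n$, the equivalence of (ii) and (iii) is the reduction principle of \cite[Theorem~3.1]{Mi}. Indeed, the test functions in our proof belong to the spaces used there. The operator $T$ is modeled on the closed forms in \cite[Remark~3.2]{Mi}. Since (ii) does not involve $M$, all the Lorentz--Zygmund targets in \cite[Theorem~3.5]{Mi} are optimal on every manifold satisfying \eqref{I} and \eqref{G}.
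\item Neither hypothesis can be dropped. Condition \eqref{I} is itself one of the inequalities that the theorem asserts for $a=0$. As for \eqref{G}, the metric $dr^2+(e^{r^4}\sinh r)^2d\theta^2$ on $\mathbb R^n$ has sectional curvature at most $-1$, so it satisfies \eqref{I}. The positive radial function $h(r)=\int_r^\infty V/V'$ is bounded and solves $\Lap h=1$. Hence $\Lap^{-1}$ is bounded on $L^\infty$, although $T1\equiv\infty$.
\end{enumerate}
\end{remark}

Under a curvature bound we can say exactly where the reduction principle holds.

\begin{theorem}\label{thm:geo}
Let the Ricci curvature of $M$ be bounded below. For each fixed pair $(a,\eps)$, the following statements are equivalent.
\begin{enumerate}
\item $\lambda_0>0$ and $\inf_{x\in M}\mu(B(x,1))>0$.
\item $M$ satisfies \eqref{I} and \eqref{G}.
\item For all rearrangement-invariant function norms, \eqref{Sob} holds on $\Cc$ if and only if $T$ is bounded from $X$ to $Y$.
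\item For some $q\in(2,\infty)$, we have $\|u\|_{L^2}+\|u\|_{L^q}\lesssim\|\nabla^\eps\Lap^au\|_{L^2}$ on $\Cc$.
\end{enumerate}
\end{theorem}

\begin{remark}
Statement (i) holds for Cartan--Hadamard manifolds of pinched negative curvature and for symmetric spaces of noncompact type of any rank. By Brooks's theorem \cite{Br}, it holds for the universal cover of a closed manifold exactly when the fundamental group is nonamenable.
\end{remark}

In the rest of this section, $M$ satisfies \eqref{I} and \eqref{G}. We call $Y$ a \emph{target} for $X$ if Theorem~\ref{thm:red}(i) holds. A target is \emph{optimal} if it is embedded in every other target. The optimal target has a simple description when $X$ stays away from $L^1$ and $L^\infty$.

\begin{theorem}\label{thm:simple}
Let $P$ be bounded on both $X$ and $X'$. Then $X$ has an optimal target $Y$, and
\[
\|g\|_{Y'}\approx\|\min\{t,1\}^{m/n}g^{**}(t)\|_{X'}.
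\]
If $m\ge n$, then $Y=X\cap L^\infty$.
\end{theorem}

Near the endpoints, the answer depends on $a$ and $\eps$ separately. For $\beta\ge0$, let $E_\beta$ be the space with the norm $\sup_{t>0}(1+\log_+t)^\beta f^{**}(t)$. Thus $E_0=L^\infty$.

\begin{theorem}\label{thm:ex}\
\begin{enumerate}
\item Let $a>0$. The optimal target $Y$ for $L^1$ satisfies
\[
\|u\|_Y\approx\Lambda(u)+\sup_{t\ge1}\frac{t\,u^{**}(t)}{(1+\log t)^a},
\]
where
\[
\Lambda(u)=\begin{cases}
\sup_{0<t<1}t^{1-m/n}u^{**}(t)&\text{if $m<n$ and $\eps=0$},\\
\int_0^1t^{-m/n}u^*(t)\,dt&\text{if $m<n$ and $\eps=1$},\\
\sup_{0<t<1}u^{**}(t)/(1-\log t)&\text{if $m=n$ and $\eps=0$},\\
\|u\|_{L^\infty}&\text{otherwise}.
\end{cases}
\]
\item If $\beta>a+\eps$, then the optimal target for $E_\beta$ is $E_{\beta-a-\eps}$. If $\beta\le a+\eps$, then $E_\beta$ has no target.
\end{enumerate}
\end{theorem}

The last theorem covers every $X$.

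\begin{theorem}\label{thm:opt}
A rearrangement-invariant function space $X$ has a target if and only if
\begin{equation}\label{exist}
t^{-1}(1+\log t)^{a+\eps-1}\chi_{(1,\infty)}(t)\in X'.
\end{equation}
In that case it has an optimal target $Y$, and $\|g\|_{Y'}\approx\|T'g^*\|_{X'}$ for all $g\in\Mpl$.
\end{theorem}

\section{Auxiliary Results}\label{sec:aux}

We first record some elementary estimates. For all $r,s,t>0$ we have $\ell(r,t)\le\ell(r,s)\ell(s,t)$. For fixed $\gamma\in\mathbb R$ and all $0<s\le t$,
\begin{align}
\int_0^s\ell(r,t)^\gamma\,dr&\approx s\,\ell(s,t)^\gamma,\label{e1}\\
\phi(t)\ell(s,t)^\gamma&\lesssim\phi(s).\label{e2}
\end{align}
Indeed, \eqref{e1} follows from $1\le\ell(r,t)/\ell(s,t)\le1+\log(s/r)$ for $r\le s$. Estimate \eqref{e2} follows from the monotonicity of $\phi$ and the boundedness of $x^{-1}(1+\log x)^\gamma$ on $[1,\infty)$. Moreover, for $0<t\le1$,
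\begin{equation}\label{e3}
t^{2a/n-1}\le\phi(t)\approx1+\int_t^1r^{2a/n-2}\,dr,\qquad\text{and}\quad\int_0^t\phi\approx t\phi(t)\ \text{ if }a>0.
\end{equation}

For $a>0$, define
\[
Gf(t)=\int_0^\infty k(s,t)f(s)\,ds,\qquad k(s,t)=\phi(\max\{s,t\})\,\ell(s,t)^{a-1},
\]
and let $\Psi$ be the symmetric function given by
\[
\Psi(s,t)=st\,\phi(t)\,\ell(s,t)^a\quad\text{for }s\le t.
\]
For $a=0$, let $G$ be the identity. We write $H^0$ for the identity and $H^1$ for $H$.

\begin{proposition}\label{prop:1D}
Let $a>0$ and $f,g\in\Mpl$.
\begin{enumerate}
\item The kernels of $T$ and $GH^\eps$ are pointwise comparable. Also, $\int_0^tG\chi_{(0,s)}\approx\Psi(s,t)$ for all $s,t>0$.
\item If $f$ is nonincreasing, then $Gf(t_2)\lesssim Gf(t_1)$ for $t_1\le t_2$. Hence $Gf$ is comparable to a nonincreasing function.
\item We have $\int g\,Gf\lesssim\int g^*Gf^*$. Hence $\|Gf\|_Y\lesssim\|Gf^*\|_Y$ for every rearrangement-invariant function norm.
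\end{enumerate}
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{Gchi}
G\chi_{(0,s)}(t)\approx\begin{cases}s\phi(s)\ell(s,t)^a&\text{if }t\le s,\\ s\phi(t)\ell(s,t)^{a-1}&\text{if }t\ge s.\end{cases}
\end{equation}
For $t\ge s$ this is \eqref{e1}. For $t\le s$, \eqref{e1} gives
\[
G\chi_{(0,s)}(t)\approx t\phi(t)+\int_t^s\phi(r)\ell(t,r)^{a-1}\,dr.
\]
If $s\le1$, the right-hand side lies between $s\phi(s)$ and $\int_0^s\phi$, and we use \eqref{e3}. If $s>1$, put $\bar t=\max\{t,1\}$. Then $t\phi(t)+\int_t^{\bar t}\phi\approx1$, and the integral over $(\bar t,s)$ equals $(\ell(s,t)^a-1)/a$. This proves \eqref{Gchi}.

(i) For $\eps=0$ we have $T=G$. For $\eps=1$, apply \eqref{Gchi} to
\[
GHf(t)=\int_0^\infty f(s)\frac{w(s)}s\,G\chi_{(0,s)}(t)\,ds.
\]
In the second assertion both sides are symmetric, so we may assume that $t\le s$. It then follows from \eqref{Gchi} and \eqref{e1}.

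(ii) By superposition it suffices to take $f=\chi_{(0,s)}$. The right-hand side of \eqref{Gchi} is continuous in $t$ and nonincreasing on $(0,s]$. For $s\le t_1\le t_2$, \eqref{e2} gives
\[
\phi(t_2)\ell(s,t_2)^{a-1}\le\phi(t_2)\ell(t_1,t_2)^{|a-1|}\ell(s,t_1)^{a-1}\lesssim\phi(t_1)\ell(s,t_1)^{a-1}.
\]

(iii) By the layer cake formula, monotone convergence and the symmetry of $k$, it suffices to take $f=\chi_E$ and $g=\chi_F$, where $|E|=s\le t=|F|<\infty$. Let $r>0$ and $r'=\min\{r,t\}$. If $x\ge t$ and $y=\max\{r,x\}$, then $r,x\in[r',y]$. So \eqref{e2} gives
\[
k(r,x)\le\phi(y)\ell(t,y)^a\ell(r',t)^a\lesssim\phi(t)\ell(r',t)^a.
\]
Together with (ii) and \eqref{Gchi}, this yields
\[
G\chi_F(r)\le G\chi_{(0,t)}(r)+t\sup_{x\ge t}k(r,x)\lesssim t\phi(t)\ell(r',t)^a.
\]
The last expression is nonincreasing in $r$. Its integral over $E$ is therefore at most its integral over $(0,s)$, which is comparable to $\Psi(s,t)$ by \eqref{e1}. Now use (i). The norm estimate follows from \eqref{dual}.
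\end{proof}

The next proposition compares $\Lap^{-a}$ with $G$ in both directions. It is the main step of the paper.

\begin{proposition}\label{prop:pot}
Let $\|\cdot\|_Y$ be a rearrangement-invariant function norm.
\begin{enumerate}
\item If \eqref{I} holds, then $\|\Lap^{-a}v\|_Y\lesssim\|Gv^*\|_Y$ for all measurable $v\ge0$ on $M$.
\item If \eqref{G} holds, then $\|Gh\|_Y\lesssim\|\Lap^{-a}(h\circ\sigma)\|_Y$ for all nonincreasing $h\in\Mpl$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both assertions are trivial for $a=0$, so let $a>0$.

(i) We show that
\begin{equation}\label{upper}
\langle\Lap^{-a}\chi_E,\chi_F\rangle\lesssim\Psi(s,t)\quad\text{if $\mu(E)=s$ and $\mu(F)=t$}.
\end{equation}
By symmetry we may assume that $s\le t$. Put $J(\tau)=\langle e^{-\tau\Lap}\chi_E,\chi_F\rangle$. Contractivity in $L^1$, \eqref{ultra} and the spectral theorem give
\[
J(\tau)\lesssim\min\bigl\{s,\ st\,\tau^{-n/2}e^{-\lambda_0\tau/2},\ te^{-\lambda_0\tau}\bigr\}.
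\]
If $t\le1$, we use the first bound for $\tau\le t^{2/n}$ and the second for larger $\tau$. By \eqref{e3},
\[
\int_0^\infty\tau^{a-1}J(\tau)\,d\tau\lesssim st^{2a/n}+st\int_{t^{2/n}}^1\tau^{a-1-n/2}\,d\tau+st\lesssim st\,\phi(t).
\]
If $t>1$, write $\ell=\ell(s,t)$, so that $\Psi(s,t)=s\ell^a$. Let $\tau\ge1$. We use the second bound if $s\le1$ and the third if $s>1$, and we obtain
\[
J(\tau)\lesssim\frac{st}{\max\{s,1\}}e^{-\lambda_0\tau/2}\le se^{\ell-\lambda_0\tau/2}.
\]
Thus $J(\tau)\lesssim se^{-\lambda_0\tau/4}$ for $\tau\ge\max\{1,4/\lambda_0\}\ell$. Using $J\le s$ for smaller $\tau$, we get $\int_0^\infty\tau^{a-1}J\,d\tau\lesssim s\ell^a$. This proves \eqref{upper}.

By \eqref{upper}, Proposition~\ref{prop:1D}(i), the layer cake formula and monotone convergence, $\langle\Lap^{-a}v,g\rangle\lesssim\int g^*Gv^*$ for all $v,g\ge0$. Now \eqref{dual} gives the assertion.

(ii) We show that, with $D$ as in \eqref{gap},
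\begin{equation}\label{lower}
\langle\Lap^{-a}\chi_{B_s},\chi_{B_{Dt}}\rangle\gtrsim\Psi(s,t)\quad\text{for }0<s\le t.
\end{equation}

First, let $t\le1$. The diameter of $B_t$ is at most a constant times $t^{1/n}$. By (H2) and \eqref{e3},
\[
\langle\Lap^{-a}\chi_{B_s},\chi_{B_t}\rangle\gtrsim st\int_{t^{2/n}}^2\tau^{a-1-n/2}\,d\tau\approx st\,\phi(t).
\]

Second, let $1\le s\le t$. Choose the integer $N\ge1$ with $D^{N-1}s\le t<D^Ns$. Then $N\approx\ell(s,t)$. The annuli $A_j=B_{D^{j+1}s}\setminus B_{D^js}$, $j\ge N$, cover $M\setminus B_{Dt}$. By \eqref{gap}, $d(B_s,A_j)\ge c_0j$. For $0<\tau\le\delta N$, (H1) therefore gives
\[
\langle e^{-\tau\Lap}\chi_{B_s},\chi_{M\setminus B_{Dt}}\rangle\le s\sum_{j\ge N}D^{(j+1)/2}e^{-c_0^2j^2/(4\tau)}\le s\sum_{j\ge1}\bigl(De^{-c_0^2/(4\delta)}\bigr)^j.
\]
Fix $\delta>0$, depending only on $c_0$ and $D$, such that the last sum is at most $1/2$. Since $e^{-\tau\Lap}1=1$, we obtain
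\begin{equation}\label{stay}
\langle e^{-\tau\Lap}\chi_{B_s},\chi_{B_{Dt}}\rangle\ge s/2\quad\text{for }0<\tau\le\delta N.
\end{equation}
Integration against $\tau^{a-1}$ gives \eqref{lower}.

Third, let $s<1<t$. The kernel $p_1$ is bounded away from zero on $B_1\times B_1$, so $e^{-\Lap}\chi_{B_s}\gtrsim s\chi_{B_1}$. Apply \eqref{stay} to the pair $(1,t)$, for which $N\approx\ell(1,t)=\ell(s,t)$. We get
\[
\langle e^{-(1+\tau)\Lap}\chi_{B_s},\chi_{B_{Dt}}\rangle\gtrsim s\quad\text{for }0<\tau\le\delta N.
\]
Since $\int_0^{\delta N}(1+\tau)^{a-1}\,d\tau\approx N^a$, \eqref{lower} follows again.

Now apply \eqref{lower} to $(s/D,t/D)$, and note that $\Psi(s/D,t/D)\approx\Psi(s,t)$. This gives $\langle\Lap^{-a}\chi_{B_s},\chi_{B_t}\rangle\gtrsim\Psi(s,t)$ for $s\le t$, and by symmetry for all $s,t$. By superposition and Proposition~\ref{prop:1D}(i),
\[
\int_0^\infty g^*Gh\lesssim\langle\Lap^{-a}(h\circ\sigma),g^*\circ\sigma\rangle\le\|\Lap^{-a}(h\circ\sigma)\|_Y\|g\|_{Y'}.
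\]
Proposition~\ref{prop:1D}(ii) shows that $(Gh)^*\approx Gh$ almost everywhere. So \eqref{dual} completes the proof.
\end{proof}

The following first-order estimate is a version of a known consequence of Maz'ya's truncation method (see \cite{Mz,MMP}). We include its short proof.

\begin{proposition}\label{prop:grad}
Assume \eqref{I}. For every $v\in V_0^1X$ there is $f\in\Mpl$ such that $v^*\lesssim Hf$ and $\|f\|_X\le\|\nabla v\|_X$.
\end{proposition}

\begin{proof}
For $j\in\mathbb Z$, put $y_j=v^*(2^j)$ and $A_j=\{y_{j+1}<|v|<y_j\}$. The numbers $y_j$ are finite and tend to $0$ as $j\to\infty$. The sets $A_j$ are disjoint, and $\mu(A_j)\le2^{j+1}$.

The function $\min\{(|v|-y_{j+1})_+,y_j-y_{j+1}\}$ belongs to $W^{1,1}(M)$, and its gradient has length $|\nabla v|\chi_{A_j}$. It equals $y_j-y_{j+1}$ on $\{|v|\ge y_j\}$, a set of measure at least $2^j$. Hence \eqref{I} gives
\[
y_j-y_{j+1}\lesssim\phi_1(2^j)\int_{A_j}|\nabla v|\,d\mu.
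\]
The linear map
\[
F\mapsto\sum_j2^{-j-1}\Bigl(\int_{A_j}F\,d\mu\Bigr)\chi_{(2^{j+1},2^{j+2})}
\]
contracts the $L^1$ and $L^\infty$ norms. So the image $f$ of $|\nabla v|$ satisfies $\|f\|_X\le\|\nabla v\|_X$. For $2^i\le t<2^{i+1}$,
\[
v^*(t)\le\sum_{j\ge i}(y_j-y_{j+1})\lesssim\sum_{j\ge i}\int_{2^{j+1}}^{2^{j+2}}f\phi_1\le Hf(t).\qedhere
\]
\end{proof}

We end this section by approximating potentials with compactly supported functions. The derivatives of the approximations need not converge in $X$. We only bound their norms.

\begin{proposition}\label{prop:approx}
Assume that \eqref{I} holds and that the Ricci curvature is bounded below. For every nonnegative $v\in\Cc$ there are $u_j\in\Cc$ such that $u_j\to\Lap^{-a}v$ in $L^2$ and
\[
\limsup_{j\to\infty}\|\nabla^\eps\Lap^au_j\|_X\lesssim\|\nabla^\eps v\|_X.
\]
\end{proposition}

\begin{proof}
We may assume that $a>0$ and $v\ne0$. As in \cite[Chapter~V, \S3.2]{St}, we expand $(1-\kappa(\kappa+\Lap)^{-1})^a$ in a binomial series. For every $\kappa>0$ this gives
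\begin{equation}\label{binom}
\Lap^a(\kappa+\Lap)^{-a}=1+\int_0^\infty b(\tau)e^{-(\tau/\kappa)\Lap}\,d\tau,
\end{equation}
where
\[
b(\tau)=\sum_{i\ge1}(-1)^i\binom ai\frac{\tau^{i-1}e^{-\tau}}{(i-1)!},\qquad\|b\|_{L^1}\le\sum_{i\ge1}\Bigl|\binom ai\Bigr|<\infty.
\]

Fix an integer $N>a+(n+1)/2$. Let $\mathcal B=(1+\Lap)^{-N}(L^1\cap L^2)$, with the norm $\|(1+\Lap)^Nu\|_{L^1\cap L^2}$. The heat semigroup is strongly continuous and contractive on this Banach space. By (H5) and \eqref{ultra},
\[
\|\nabla^\eps e^{-\tau\Lap}f\|_{L^1\cap L^\infty}\lesssim(1+\tau^{-(n+1)/2})\|f\|_{L^1}.
\]
Integrating against $\tau^{\gamma-1}e^{-\tau}$, we see that $\nabla^\eps(1+\Lap)^{-\gamma}$ maps $L^1$ boundedly into $L^1\cap L^\infty$ if $\gamma>(n+1)/2$. Also, $\Lap^a(1+\Lap)^{-a}$ is bounded on $L^1$ by \eqref{binom}. Taking $\gamma=N$ and $\gamma=N-a$, we obtain
\begin{equation}\label{B}
\|u\|_{L^2}+\|\nabla^\eps u\|_X+\|\nabla^\eps\Lap^au\|_X\lesssim\|u\|_{\mathcal B}.
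\end{equation}

Let $\mathcal B_0$ be the closure of $\Cc$ in $\mathcal B$, and let $v$ be supported in $B(o,R)$. By (H4) and the Cauchy--Schwarz inequality, $\xi\mapsto\cos(\xi\sqrt\Lap)v$ is a continuous map from $[0,\infty)$ to $\mathcal B_0$, and
\[
\|\cos(\xi\sqrt\Lap)v\|_{\mathcal B}\lesssim(1+V(R+\xi))^{1/2}\|(1+\Lap)^Nv\|_{L^2}.
\]
This bound grows at most exponentially in $\xi$. Therefore
\[
e^{-\tau\Lap}v=\frac1{\sqrt{\pi\tau}}\int_0^\infty e^{-\xi^2/(4\tau)}\cos(\xi\sqrt\Lap)v\,d\xi\in\mathcal B_0.
\]
Integrating against $\tau^{a-1}e^{-\kappa\tau}$, we find that $z_\kappa=(\kappa+\Lap)^{-a}v$ belongs to $\mathcal B_0$. Since $\lambda_0>0$, we have $z_\kappa\to\Lap^{-a}v$ in $L^2$ as $\kappa\to0$. Choose $u_j\in\Cc$ with $\|u_j-z_{1/j}\|_{\mathcal B}\le1/j$. In view of \eqref{B}, it remains to prove that
\begin{equation}\label{limsup}
\limsup_{\kappa\to0}\|\nabla^\eps\Lap^az_\kappa\|_X\lesssim\|\nabla^\eps v\|_X.
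\end{equation}

Put $F_\tau=|\nabla^\eps e^{-\tau\Lap}v|$ for $\tau\ge0$. By \eqref{B}, $\sup_\tau\|F_\tau\|_X<\infty$. By (H5) and \eqref{I}, we have $\|F_\tau\|_{L^1}\lesssim\|v\|_{L^1}\lesssim\|F_0\|_{L^1}$ for $\tau\ge1$. By (H5) and \eqref{ultra}, $\|F_\tau\|_{L^\infty}\to0$ as $\tau\to\infty$. Since $F_0$ is supported in a set of measure $V(R)$, it follows that for all large $\tau$ and all $t>0$,
\[
\int_0^tF_\tau^*\le\min\{t\|F_\tau\|_{L^\infty},\|F_\tau\|_{L^1}\}\lesssim\min\Bigl\{\frac t{V(R)},1\Bigr\}\|F_0\|_{L^1}\le\int_0^tF_0^*.
\]
How large $\tau$ must be depends on $v$, but the implicit constant does not. Thus $\limsup_{\tau\to\infty}\|F_\tau\|_X\lesssim\|F_0\|_X$. Finally, \eqref{binom} gives
\[
\|\nabla^\eps\Lap^az_\kappa\|_X\le\|F_0\|_X+\int_0^\infty|b(\tau)|\,\|F_{\tau/\kappa}\|_X\,d\tau,
\]
and \eqref{limsup} follows from the reverse Fatou lemma.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

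\begin{proof}[Proof of Theorem~\ref{thm:red}]
We shall use the following special case of (i):
\begin{equation}\label{test}
\|\Lap^{-a}v\|_Y\lesssim\|\nabla^\eps v\|_X\quad\text{for all nonnegative }v\in\Cc.
\end{equation}

\underline{(ii) implies (i).} Let $0\le v\in V_0^\eps X$. There is $f\in\Mpl$ with $v^*\lesssim H^\eps f$ and $\|f\|_X\le\|\nabla^\eps v\|_X$. Indeed, take $f=v^*$ if $\eps=0$, and use Proposition~\ref{prop:grad} if $\eps=1$. By Propositions~\ref{prop:pot}(i) and~\ref{prop:1D}(i),
\[
\|\Lap^{-a}v\|_Y\lesssim\|GH^\eps f\|_Y\approx\|Tf\|_Y\lesssim\|\nabla^\eps v\|_X.
\]

\underline{\eqref{test} implies (ii).} Let $f\in\Mpl$ with $\|f\|_X<\infty$. If $\eps=0$, Proposition~\ref{prop:1D}(iii) allows us to assume that $f$ is nonincreasing, and we approximate it from below by $\min\{f,f(1/i)\}\chi_{(0,i)}$. If $\eps=1$, we approximate it by $f\chi_{(1/i,i)}$. By monotone convergence, we may thus assume that $h=H^\eps f$ is finite, nonincreasing, constant near $0$, and zero near $\infty$.

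By \eqref{gap}, smoothing Lipschitz cutoffs produces functions $\eta_j\in\Cc$, $j\in\mathbb Z$, such that
\[
\chi_{B_{D^j}}\le\eta_j\le\chi_{B_{D^{j+1}}}\qquad\text{and}\qquad|\nabla\eta_j|\lesssim1/w(D^j).
\]
Put
\[
v=\sum_j\bigl(h(D^{j-1})-h(D^j)\bigr)\eta_j.
\]
The sum is finite, so $0\le v\in\Cc$. On $\{D^i\le\sigma<D^{i+1}\}$ we have $\eta_j=1$ for $j>i$ and $\eta_j=0$ for $j<i$. So $h(D^i)\le v\le h(D^{i-1})$ there, and consequently
\[
h(\sigma)\le v\le h(\sigma/D^2).
\]
If $\eps=1$, then on the same set
\[
|\nabla v|\lesssim\frac1{w(D^i)}\int_{D^{i-1}}^{D^i}f(s)\frac{w(s)}s\,ds\le\int_{D^{-2}}^1f(\theta\sigma)\,\frac{d\theta}\theta.
\]
In both cases, Minkowski's inequality and the boundedness of dilations give $\|\nabla^\eps v\|_X\lesssim\|f\|_X$. By Propositions~\ref{prop:1D}(i) and~\ref{prop:pot}(ii), and by \eqref{test},
\[
\|Tf\|_Y\approx\|Gh\|_Y\lesssim\|\Lap^{-a}(h\circ\sigma)\|_Y\le\|\Lap^{-a}v\|_Y\lesssim\|f\|_X.
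\]

\underline{(i) implies (iii).} Suppose that $z$ and $\Lap z$ are locally integrable and that $z$ tends to zero at infinity. We claim that $|z|\le U$ almost everywhere, where $U=\Lap^{-1}|\Lap z|$. Since $U$ is a Green potential, either $U\equiv\infty$, or $U$ is locally integrable and $\Lap U=|\Lap z|$ in the sense of distributions. In the second case, the functions $\pm z-U$ have subharmonic representatives with nonpositive upper limit at infinity. The maximum principle then proves the claim.

For $u\in V_0^mX$, we apply the claim $a$ times and get $|u|\le\Lap^{-a}|\Lap^au|$. Now use (i) with $v=|\Lap^au|$, noting that $|\nabla^\eps v|=|\nabla^\eps\Lap^au|$ almost everywhere.

\underline{(iii) implies \eqref{test}.} Let $0\le v\in\Cc$ and $u=\Lap^{-a}v$. The function $u$ lies in the domain of every power of $\Lap$, so it is smooth. By (H3), $e^{-\tau\Lap}v$ tends to zero at infinity for each $\tau$. By \eqref{ultra}, the bound $e^{-\tau\Lap}v\le\|v\|_{L^\infty}$ and dominated convergence, so does $\Lap^ju=\Lap^{j-a}v$ for $j<a$. Hence $u\in V_0^mX$, and (iii) applies to it.

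\underline{(i) implies (iv).} Let $u\in\Cc$ and $v=\Lap^au$. Then $v$ is smooth and square integrable, and $|u|\le\Lap^{-a}|v|$ because $\lambda_0>0$. If $\|\nabla^\eps v\|_X<\infty$, then $|v|\in V_0^\eps X$, and we use (i). Otherwise there is nothing to prove.

\underline{(iv) implies \eqref{test} under the curvature bound.} Apply (iv) to the functions $u_j$ from Proposition~\ref{prop:approx}. A subsequence converges to $\Lap^{-a}v$ almost everywhere, and Fatou's lemma in $Y$ gives \eqref{test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
For $g\in\Mpl$, put
\[
\nu(g)=\sup_{f\in\Mpl,\ \|f\|_X\le1}\int_0^\infty g^*(Tf)^*.
\]
By \eqref{dual}, for every rearrangement-invariant function space $Z$,
\begin{equation}\label{crit}
T\colon X\to Z\text{ is bounded}\quad\Longleftrightarrow\quad\nu(g)\lesssim\|g\|_{Z'}\text{ for all }g\in\Mpl.
\end{equation}
We claim that
\begin{equation}\label{nu}
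\nu(g)\approx\sup_{f\in\Mpl,\ \|f\|_X\le1}\int_0^\infty g^*\,Tf=\|T'g^*\|_{X'}.
\end{equation}
The lower bound for $\nu$ is the Hardy--Littlewood inequality. If $\eps=1$, then $Tf\approx GHf$ is comparable to a nonincreasing function by Proposition~\ref{prop:1D}(ii), which gives the upper bound. If $\eps=0$, Proposition~\ref{prop:1D}(iii) gives $\int_0^t(Tf)^*\lesssim\int_0^tT(f^*)$ for all $t$, and we use Hardy's lemma.

The function $T'\chi_{(0,1)}$ is bounded on $(0,1)$ and equals $t^{-1}(1+\log t)^{a+\eps-1}$ for $t>1$. So \eqref{exist} is equivalent to $\nu(\chi_{(0,1)})<\infty$. By \eqref{crit} and Theorem~\ref{thm:red}, it is necessary for the existence of a target.

Assume \eqref{exist}. The functional $\nu$ is subadditive, by Hardy's lemma and the subadditivity of $g\mapsto g^{**}$. It satisfies $\int_0^1g^*\lesssim\nu(g)$, because $T\chi_{(1,2)}\gtrsim\chi_{(0,1)}$. The remaining properties of a rearrangement-invariant function norm are immediate. Let $Y$ be the space with associate norm $\nu$. By \eqref{crit} and Theorem~\ref{thm:red}, $Z$ is a target if and only if $Z'\hookrightarrow Y'$, that is, if and only if $Y\hookrightarrow Z$.
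\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Both $P$ and $Q$ are bounded on $X'$. Fix an integer $i\ge a$, and let $U$ be the integral operator with kernel $(1+|\log(s/t)|)^i/\max\{s,t\}$. It is a linear combination of $P^j$ and $Q^j$, $1\le j\le i+1$, so it is bounded on $X'$. Its kernel dominates that of $T'$ where $\max\{s,t\}\ge1$. In particular, \eqref{exist} holds. We show that
\begin{equation}\label{simple}
\|T'g^*\|_{X'}\approx\|w^mg^{**}\|_{X'}.
\end{equation}

Put $g_0=g^*\chi_{(0,1)}$, $g_1=g^*-g_0$, and $S(g)=\|g_0\|_{L^1}+\|g_1\|_{X'}$. By \eqref{e3}, $T'g^*\ge w^mg^{**}$ on $(0,1)$. By \eqref{e1}, $T'g^*\gtrsim g^*$ on $(1,\infty)$. Hence both sides of \eqref{simple} are at least a constant multiple of $S(g)$. On $(1,\infty)$ we have $g^{**}=\|g_0\|_{L^1}P\chi_{(0,1)}+Pg_1$, and this function has norm $\lesssim S(g)$ in $X'$. This proves the inequality $\gtrsim$ in \eqref{simple}.

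Conversely, $T'g_1\le Ug_1$ everywhere, and $T'g_0\le\|g_0\|_{L^1}U\chi_{(0,1)}$ on $(1,\infty)$. For $s<1$, \eqref{e3} and Fubini's theorem give
\begin{align*}
T'g_0(s)&\le s^{\eps/n}\int_0^1g^*(t)\phi(\max\{s,t\})\,dt\\
&\lesssim\|g_0\|_{L^1}+s^{\eps/n}\int_s^1r^{2a/n}g^{**}(r)\,\frac{dr}r\le\|g_0\|_{L^1}+Q(w^mg^{**})(s).
\end{align*}
Taking norms completes the proof of \eqref{simple}. Theorem~\ref{thm:opt} now gives the first assertion.

Let $m\ge n$. Then $w^mg^{**}\le\min\{g^{**},\|g\|_{L^1}P\chi_{(0,1)}\}$. Thus $X'$ and $L^1$ are embedded in $Y'$, and so $Y\hookrightarrow X\cap L^\infty$. The reverse embedding follows from
\[
\int_0^\infty u^*g^*\le\|u\|_{L^\infty}\|g_0\|_{L^1}+\|u\|_X\|g_1\|_{X'}\lesssim\|u\|_{X\cap L^\infty}\|g\|_{Y'}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geo}]
Assume (i). Condition \eqref{G} holds by (H5). A lower Ricci bound and a positive lower bound on the volumes of unit balls imply $W^{1,1}(M)\hookrightarrow L^{n/(n-1)}(M)$. This is a theorem of Varopoulos (see \cite[Chapter~3]{He}). By Buser's inequality for noncompact manifolds \cite[Section~7]{Bu}, a lower Ricci bound and $\lambda_0>0$ imply that the Cheeger constant is positive, that is, $\|u\|_{L^1}\lesssim\|\nabla u\|_{L^1}$ on $\Cc$. These two facts give \eqref{I}, so (ii) holds.

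Statement (ii) implies (iii) by Theorem~\ref{thm:red}.

Assume (iii), and choose $q\in(2,\infty)$ with $1/2-1/q<m/n$. Then $w(t)^mt^{-1/q'}$ belongs to $L^2(0,\infty)$. Since $g^{**}(t)\le t^{-1/q'}\|g\|_{L^{q'}}$ and $P$ is bounded on $L^2$,
\[
\|w^mg^{**}\|_{L^2}\lesssim\min\{\|g\|_{L^2},\|g\|_{L^{q'}}\}.
\]
The statements \eqref{crit}, \eqref{nu} and \eqref{simple} do not involve $M$. They show that $T$ is bounded from $L^2$ to both $L^2$ and $L^q$. Hence (iv) holds.

Assume (iv). Its right-hand side equals $\|\Lap^{m/2}u\|_{L^2}$. By (H4), $\Cc$ is a core for $\Lap^{m/2}$, so the inequality holds on the whole domain of this operator. It follows that $\lambda_0>0$ and that $\|e^{-\Lap}f\|_{L^q}\lesssim\|f\|_{L^2}$. If $B$ is a unit ball, then $e^{-\Lap}\chi_B\gtrsim\chi_B$ by (H5). Therefore $\mu(B)^{1/q}\lesssim\mu(B)^{1/2}$, which gives $\mu(B)\gtrsim1$. This is (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
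(i) Condition \eqref{exist} holds, and $\|g\|_{Y'}\approx\|T'g^*\|_{L^\infty}$ by Theorem~\ref{thm:opt}.

First, let $\eps=0$, and put $\Phi(r)=r\phi(r)\ell(1,r)^a$. By \eqref{Gchi} and Proposition~\ref{prop:1D}(ii), we have $G\chi_{(0,r)}(t)\lesssim\Phi(r)$ for all $t$, with the reverse estimate for $t\le\min\{r,1\}$. The layer cake formula, together with Fatou's lemma as $t\to0$, gives
\[
\|Gg^*\|_{L^\infty}\approx\int_0^\infty\Phi(|\{g>\lambda\}|)\,d\lambda.
\]
By \eqref{dual} and the layer cake formula again, $\|u\|_Y\approx\sup_{r>0}ru^{**}(r)/\Phi(r)$. This is the stated formula.

Next, let $\eps=1$. Put $A(g)=\sup_{0<s\le1}s^{m/n}g^{**}(s)$ if $m<n$, and $A(g)=0$ otherwise. Put also
\[
B(g)=T'g^*(1)=\int_0^1g^*+\int_1^\infty g^*(t)\ell(1,t)^{a-1}\,\frac{dt}t.
\]
We claim that $\|T'g^*\|_{L^\infty}\approx A(g)+B(g)$. For $s\ge1$, Proposition~\ref{prop:1D} gives $T'g^*(s)\approx s^{-1}\int_0^sGg^*$. This is $\lesssim B(g)$ for all $s\ge1$, and $\approx B(g)$ for $s\in[1,2]$. For $s<1$,
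\[
T'g^*(s)=s^{1/n}\phi(s)\int_0^sg^*+s^{1/n}\int_s^1g^*\phi+s^{1/n}\int_1^\infty g^*(t)\ell(1,t)^{a-1}\,\frac{dt}t.
\]
The third term is at most $B(g)$. If $m<n$, the first term equals $s^{m/n}g^{**}(s)$, and the second is at most $A(g)s^{1/n}\int_s^1t^{-1-1/n}\,dt\le nA(g)$. If $m\ge n$, then $s^{1/n}\phi(s)$ is bounded, so the first two terms are $\lesssim\int_0^1g^*$. The claim follows.

Note that $B(\chi_{(0,r)})\approx(1+\log r)^a$ for $r\ge1$. The lower bound for $\|u\|_Y$ follows by testing \eqref{dual} with $\chi_{(0,r)}$, $r\ge1$, and in addition with $t^{-m/n}\chi_{(0,1)}$ if $m<n$, or with $r^{-1}\chi_{(0,r)}$, $r<1$, if $m\ge n$. For the upper bound, write
\[
\int_0^\infty u^*g^*\le\int_0^1u^*g^*+\int_0^\infty u^*\min\{g^*,g^*(1)\}.
\]
The first term is at most $\Lambda(u)(A(g)+B(g))$. The function $\min\{g^*,g^*(1)\}$ is a superposition of functions $\chi_{(0,r)}$ with $r\ge1$. So the second term is $\lesssim B(g)\sup_{r\ge1}ru^{**}(r)(1+\log r)^{-a}$.

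(ii) For $\gamma\ge0$, put $e_\gamma(t)=\ell(1,t)^{-\gamma}$. Since $e_\gamma(s)\le e_\gamma(t)\ell(s,t)^\gamma$, \eqref{e1} gives $e_\gamma^{**}\approx e_\gamma$. So $e_\gamma\in E_\gamma$, and $E_\gamma$ is embedded in every rearrangement-invariant function space containing $e_\gamma$. If $\beta\le a+\eps$, then $Te_\beta\equiv\infty$, and there is no target.

Direct integration gives $He_\gamma\approx e_{\gamma-1}$ for $\gamma>1$. We also have $Ge_\gamma\approx e_{\gamma-a}$ for $\gamma>a>0$. Indeed, $Ge_\gamma\approx1$ on $(0,1]$. Let $t>1$ and $x=1+\log t$. The part of the integral $Ge_\gamma(t)$ over $(0,t)$ is $\lesssim x^{-\gamma}$ by \eqref{e1}. The part over $(t,\infty)$ equals
\[
\int_0^\infty(1+y)^{a-1}(x+y)^{-\gamma}\,dy\approx x^{a-\gamma}.
\]

Now let $\beta>a+\eps$. Then $Te_\beta\approx e_{\beta-a-\eps}$, so $E_{\beta-a-\eps}$ is embedded in every target. To see that it is a target, let $\|f\|_{E_\beta}\le1$, so that $f^*\le e_\beta$. If $\eps=0$, Proposition~\ref{prop:1D}(iii) gives $\|Tf\|_{E_{\beta-a}}\lesssim\|Ge_\beta\|_{E_{\beta-a}}\lesssim1$. If $\eps=1$, the Hardy--Littlewood inequality gives
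\[
Hf(t)\le\int_0^\infty e_\beta(s)\phi_1(s+t)\,ds\le e_\beta^{**}(t)+He_\beta(t)\lesssim e_{\beta-1}(t).
\]
Hence $Tf\approx GHf\lesssim e_{\beta-a-1}$.
\end{proof}

\end{document}
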